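\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title[Thin films by evaporation and condensation: a short proof]
{A short existence proof for crystalline thin films evolving by
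evaporation and condensation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thin films, evaporation, condensation, gradient flow, curvature
regularization, Galerkin method, monotonicity, very weak solutions}

\begin{document}

\begin{abstract}
A strained crystalline film that exchanges atoms with a vapor is modeled by a
degenerate fourth-order flow for its profile, coupled with linear elasticity in
the bulk. Short time existence of a regular solution in three dimensions was
obtained by Piovano and Sapio through minimizing movements. A shorter proof,
resting only on textbook results, is given here under the same hypotheses. A
weak solution is built by the Galerkin method from the energy identity and
monotonicity, and its regularity is then deduced at each fixed time by linear
duality. No higher-order estimate on the approximate profiles and no Schauder
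theory are required.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a crystalline film that lies on a flat rigid substrate and
changes its shape by \emph{evaporation} and \emph{condensation}. The lattices of
the two materials do not match, so the film is strained, and it can release
elastic energy at the price of a larger free surface. Our aim is to give a simple
proof of the theorem of Piovano and Sapio \cite[Theorem 3.5]{PS}, according to
which the resulting evolution has a regular solution for a short time (see
Theorem \ref{main}).

The description of evaporation and condensation by a curvature flow is due to
Mullins \cite{M}. For a non-convex surface tension $\psi$ that flow is ill-posed,
and a customary remedy is to let the surface energy depend on the curvature
\cite{DGP}. For a film that occupies the region $\Omega_h$ below the graph
$\Gamma=\Gamma_h$ of a function $h$, the energy adopted in \cite{FFLM3,PS} is
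\begin{equation}\label{energy}
\cF(h,u):=\int_{\Omega_h}W(Eu)\de z
+\int_{\Gamma_h}\Big(\psi(\nu)+\frac{\varepsilon}{p}|H|^p\Big)\de\cH^2,
\qquad \varepsilon>0,\quad p>2.
\end{equation}
Here $Eu$ is the strain of the displacement $u$, $W(Eu)=\frac12\CC Eu:Eu$, $\nu$
is the upward unit normal, and $H=\Div_\Gamma\nu$ is the sum of the principal
curvatures. Let $|B|^2$ be the sum of their squares, and set
$J:=\sqrt{1+|Dh|^2}$ and $w:=|H|^{p-2}H$. The $L^2$-gradient flow of $\cF$ is
\begin{equation}\label{flow}
\frac1J\frac{\partial h}{\partial t}=-\Div_\Gamma(D\psi(\nu))-W(Eu)
+\varepsilon\Big(\Delta_\Gamma w+w\Big(|B|^2-\frac1pH^2\Big)\Big).
\end{equation}
Given a periodicity cell $Q$ and a mismatch $(e_0^1,e_0^2)$, we are led to the
\emph{Cauchy problem}
\begin{equation}\label{syst}
\begin{cases}
\text{Equation \eqref{flow} holds in }\R^2\times(0,T),\\
\Div(\CC Eu)=0\text{ in }\Omega_h,\qquad \CC Eu[\nu]=0\text{ on }\Gamma_h,\\
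u(x,0,t)=(e_0^1x_1,e_0^2x_2,0),\\
h(\cdot,t),\ Du(\cdot,t)\text{ are $Q$-periodic},\qquad h(\cdot,0)=h_0.
\end{cases}
\end{equation}

We point out that in the introduction and in Definition 3.4 of \cite{PS}, as in
the introduction of \cite{FFLM3}, the term $w(|B|^2-H^2/p)$ is printed with a
minus sign. This is a misprint. The equation reached in the proof of
\cite[Theorem 3.5]{PS} is \eqref{flow}, the plus sign is also the one used in
\cite[Section 3]{FFLM3}, and we derive it again in Theorem \ref{thm-reg}.

The two-dimensional problem was solved by Piovano \cite{P}. The companion motion
by surface diffusion was treated by Fonseca, Fusco, Leoni, and Morini in two and
three dimensions \cite{FFLM2,FFLM3}. All these works employ \emph{minimizing
movements}, and so does \cite{PS}, which contains the only previous proof of
Theorem \ref{main} known to us. There the discrete minimizers are first shown to
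be of class $C^{2,\sigma}$ by a bootstrap. Their Euler--Lagrange equation is then
written in intrinsic form and differentiated, which yields a uniform bound on
$D^2w$, and this bound is used to prove compactness of the curvatures. Several of
these steps are imported from \cite[Theorem 3.11, Lemma 3.13, Corollary
3.15]{FFLM3}. The elastic term is controlled by Schauder estimates for systems
and by their stability under changes of the domain.

\subsection{Organization of the paper and description of the method}
Sections \ref{sec2} and \ref{sec3} contain the notation, the model, and the main
statement. Our proof separates existence from regularity.

In Section \ref{sec4} we construct a weak solution. Compactness of the curvatures
follows from the monotonicity of $H\mapsto|H|^{p-2}H$, with no bound on $D^2w$.
Hence the approximations only have to satisfy the energy identity, and we can
take them to be solutions of ordinary differential equations. This is the
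classical method of Minty, Browder, and Leray--Lions (see \cite[Chapter 2]{L}).
For the elastic term an elementary $H^2$ estimate suffices, because it places the
trace of $Eu$ in $L^4$ and thus $W(Eu)$ in $L^2$. A similar estimate on subgraphs
that are not $C^{1,1}$ was obtained for the planar Stokes system in \cite{GH}.

In Section \ref{sec5} we prove regularity, for the limit only and at a fixed
time. We read the weak formulation as a \emph{linear} equation for $Jw$, an
unknown already used for the Willmore flow in \cite{DD,DR}. The first-order terms
are treated in \cite{PS} as an $L^1$ datum, which is why a bootstrap is needed
there. We keep them in the operator as an $L^p$ drift, and one duality argument
gives $w\in H^1$. A divergence identity then yields \eqref{flow}. The use of
interpolation to choose the existence time and to absorb the term $w|B|^2$
follows \cite{FFLM3,PS}, but no result of those papers is invoked. The standard
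results that we quote are stated in Section \ref{sec6}.

\section{Notation}\label{sec2}

We identify $Q=(0,\ell)^2$ with the torus $\R^2/\ell\mathbb Z^2$ and write
$z=(x,y)$ for points of $Q\times\R$. When no domain is shown, $L^q$, $W^{k,q}$,
$H^k$, and $C^1$ are spaces of periodic functions on $Q$. The norms of $L^q$ and
$W^{k,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, and $p':=p/(p-1)$. Functions
on a graph are regarded as functions of $x$, and $h(t):=h(\cdot,t)$. Positive
constants $c,C$ may depend on the data of the problem, including $h_0$. Further
dependence is indicated by a subscript.

Let $X_N$ be the space of real trigonometric polynomials on $Q$ of degree at most
$N$ in each variable, and let $\sigma_Nf\in X_N$ be the Fej\'er mean of $f$. Since
$\sigma_N$ is the convolution with a nonnegative approximate identity,
\begin{equation}\label{fejer}
\|\sigma_Nf\|_{2,p}\le\|f\|_{2,p}\quad\text{and}\quad
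\|\sigma_Nf-f\|_{2,p}\to0\qquad\text{for all }f\in W^{2,p}.
\end{equation}

\section{Mathematical setting and main result}\label{sec3}

In this section we describe the energy and its Galerkin approximation, and we
state the theorem.

\subsection{The variational model}
Fix $p>2$ and $\varepsilon>0$, and recall that $W^{2,p}$ embeds compactly in
$C^1$. For $h\in W^{2,p}$ we set
\[
n:=\frac{Dh}{J},\qquad A:=\frac{I-n\otimes n}{J}.
\]
The matrix $A$ is positive definite, $Dn=AD^2h$, and $DJ=D^2h\,n$. In the
coordinates $x$ the shape operator of $\Gamma$ is $-Dn$ and the inverse metric is
$JA$, so that
\begin{equation}\label{geom}
H=-\Div n=-A:D^2h,\qquad |B|^2=\tr\big((Dn)^2\big),\qquad
\Delta_\Gamma f=\frac1J\Div(J^2ADf).
\end{equation}

The surface tension $\psi\colon\R^3\to[0,\infty)$ is positively one-homogeneous,
and it is positive and of class $C^2$ away from the origin. No convexity is
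assumed. The elasticity tensor $\CC$ is symmetric and positive definite on
$\R^{3\times3}_{sym}$. We extend it by zero to skew matrices, so that
$W(F):=\frac12\CC F:F$ satisfies $W(Du)=W(Eu)$.

Let $E_0:=\operatorname{diag}(e_0^1,e_0^2,0)$. For a positive $h\in C^1$, a
displacement $u$ on $\Omega_h:=\{0<y<h(x)\}$ is \emph{admissible} if $u-E_0z$ is
periodic in $x$, is of class $H^1$, and vanishes on $\{y=0\}$. (By Korn's
inequality, requiring only $Eu\in L^2$ gives the same class.) The \emph{elastic
equilibrium} $u_h$ is the unique admissible minimizer of
$\int_{\Omega_h}W(Eu)\de z$, and $\cW(h)$ denotes the minimum value. We split the
energy as $\cE(h):=\cF(h,u_h)=\cG(h)+\varepsilon\cR(h)$, where
\[
\cG(h):=\cW(h)+\int_Q\psi(-Dh,1)\de x,\qquad \cR(h):=\frac1p\int_Q|H|^pJ\de x.
\]

\subsection{The Galerkin problem}
Let $h_0\in W^{2,p}$ be positive. We work in the sets
\[
U:=\{h\in C^1:\|h-h_0\|_{C^1}<3\delta\},\qquad
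U_M:=\{h\in U\cap W^{2,p}:\|h\|_{2,p}\le M\},
\]
where $\delta\in(0,\frac14\min h_0)$ is fixed in Lemmas \ref{lem-G} and
\ref{lem-R}, independently of $M$. The approximate evolutions are curves
$t\mapsto h_N(t)\in X_N\cap U$ such that
\begin{equation}\label{gal}
\int_Q\frac{\partial_th_N}{J_N}\,\varphi\de x+\cE'(h_N)\varphi=0
\quad\text{for all }\varphi\in X_N,\qquad h_N(0)=\sigma_Nh_0.
\end{equation}
Here and below $J_N$, $A_N$, $H_N$, $w_N$ are the quantities associated with
$h_N$.

\subsection{Main result}
The notion of solution is that of \cite[Definition 3.4]{PS}.

\begin{definition}[Regular solution]\label{def-sol}
A function $h\in L^\infty(0,T;W^{2,p})\cap H^1(0,T;L^2)$ is a \emph{regular
solution} of \eqref{syst} in $[0,T]$ if
\begin{itemize}
\item[(i)] $h(0)=h_0$;
\item[(ii)] the right-hand side of \eqref{flow} belongs to $L^2(0,T;L^2)$;
\item[(iii)] \eqref{flow} holds a.e.\ in $Q\times(0,T)$.
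\end{itemize}
In \eqref{flow} the term $W(Eu)$ stands for the trace of $W(Eu_{h(t)})$ on
$\Gamma_{h(t)}$.
\end{definition}

\begin{theorem}[Short time existence]\label{main}
For every positive $h_0\in W^{2,p}$ there are $T_0>0$ and a positive regular
solution $h$ of \eqref{syst} in $[0,T_0]$, with
$|H|^{p-2}H\in L^2(0,T_0;H^2)$. In addition, for some nonincreasing function $g$
and some null set $Z_0\subset[0,T_0]$,
\begin{equation}\label{mono}
\cF(h(t),u_{h(t)})=g(t)\quad\text{if }t\in[0,T_0]\setminus Z_0,\qquad
\cF(h(t),u_{h(t)})\le g(t)\quad\text{if }t\in Z_0.
\end{equation}
\end{theorem}

The statement in \cite{PS} also involves a constant $\Lambda_0>\|h_0\|_{C^1}$.
This does not restrict $h_0$, and our solution satisfies
$\|h(t)\|_{C^1}<\Lambda_0$ if $\delta$ is small. Uniqueness is not asserted in
either paper, and we do not claim that the two constructions select the same
solution.

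\section{Galerkin problem: Existence and convergence}\label{sec4}

We first differentiate the two parts of the energy. We then solve \eqref{gal} on
an interval independent of $N$ in Theorem \ref{thm-gal}, and we pass to the limit
in Theorem \ref{thm-weak}.

\begin{lemma}\label{lem-G}
If $\delta$ is small, then $\cG$ is continuously differentiable on the open set
$U\subset C^1$. For $h\in U_M$ we have $u_h\in H^2(\Omega_h;\R^3)$, and the
function $G_h:=\Div_\Gamma(D\psi(\nu))+W(Eu_h)$ satisfies
\begin{equation}\label{dG}
\|G_h\|_2\le C_M,\qquad
\cG'(h)\varphi=\int_QG_h\varphi\de x\quad\text{for all }\varphi\in C^1.
\end{equation}
\end{lemma}

\begin{proof}
The proof has three steps.

\textbf{Step 1} (Differentiability). The map $\Phi(x,s):=(x,sh(x))$ is a $C^1$
diffeomorphism of $\Sigma:=Q\times(0,1)$ onto $\Omega_h$. The admissible
displacements are $u=E_0z+v\circ\Phi^{-1}$, with $v$ in
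$\cV:=\{v\in H^1(\Sigma;\R^3):v(\cdot,0)=0\}$. With $P:=(D\Phi)^{-1}$ we have
$Du\circ\Phi=E_0+Dv\,P$, and hence
\[
\cW(h)=\min_{v\in\cV}\int_\Sigma W(E_0+Dv\,P)\,h\de x\de s.
\]
The minimizer $v=v_h$ is characterized by
\begin{equation}\label{lame}
\int_\Sigma(\KK Dv+K_0):D\zeta\de x\de s=0\qquad\text{for all }\zeta\in\cV,
\end{equation}
where $\KK F:=h\,\CC(FP)P^T$ and $K_0:=h(\CC E_0)P^T$. Note that $P$, $\KK$, and
$K_0$ are smooth functions of $(s,h,Dh)$. By Korn's inequality the form
$\int_\Sigma\KK D\zeta:D\zeta$ is coercive on $\cV$ for $h=h_0$. It is therefore
uniformly coercive for $h\in U$ if $\delta$ is small, and so
$\|v_h\|_{H^1(\Sigma)}\le C$. Since inversion of bounded operators is a smooth
map, $h\mapsto v_h$ is of class $C^1$ from $U$ to $\cV$. Thus $\cW$ and $\cG$ are
of class $C^1$ on $U$.

\textbf{Step 2} ($H^2$ estimate). Let $h\in U_M$ and $m:=1+|D^2h|$. The first
derivatives of $P$, $\KK$, $K_0$ with respect to $(x,s)$ are bounded by $Cm$. As
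$m$ does not depend on $s$, we can apply \eqref{mult} on each horizontal slice.
For $v=v_h$ and every $\eta>0$ this gives, whenever $v\in H^2(\Sigma)$,
\begin{equation}\label{slice}
R:=\big\|m(1+|Dv|)\big\|_{L^2(\Sigma)}\le\eta\|v\|_{H^2(\Sigma)}+C_{M,\eta}.
\end{equation}

Suppose first that $h$ is smooth. Difference quotients in $x_k$ show that
$\partial_kv\in\cV$ for $k=1,2$. Differentiating \eqref{lame} in $x_k$ and
testing with $\partial_kv$, we get $\|\partial_kDv\|_{L^2(\Sigma)}\le CR$. The
only remaining second derivative is $\partial_s^2v$. In the system
$\Div(\KK Dv+K_0)=0$ it is multiplied by the matrix of the quadratic form
\[
\xi\mapsto 2hW(\xi\otimes P^Te_3)\ge c|\xi|^2,
\]
where we used $|\operatorname{sym}(\xi\otimes\xi')|^2\ge\frac12|\xi|^2|\xi'|^2$
and $|P^Te_3|\ge1/h$. Solving for $\partial_s^2v$ we obtain
$\|v\|_{H^2(\Sigma)}\le CR$, and \eqref{slice} yields
$\|v_h\|_{H^2(\Sigma)}\le C_M$. This bound extends to every $h\in U_M$, because
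$\sigma_Nh\in U_M$ for large $N$ and $v_{\sigma_Nh}\to v_h$ in $\cV$.

By \eqref{slice} again, $Du_h\circ\Phi=E_0+Dv_h\,P$ is bounded by $C_M$ in
$H^1(\Sigma)$. Hence $u_h\in H^2(\Omega_h;\R^3)$, and the trace of $Du_h$ on
$\Gamma_h$ is bounded in $L^4$ by Lemma \ref{A3}. Therefore
$\|W(Eu_h)\|_2\le C_M$.

\textbf{Step 3} (The derivative). Extend $u_h-E_0z$ above $\Gamma_h$ as a
periodic $H^2$ function. Then $\rho:=W(Eu_h)$ is of class $W^{1,1}$ on bounded
sets, and by minimality
\[
\cW(h+\tau\varphi)\le\int_Q\int_0^{h+\tau\varphi}\rho\de y\de x
=\cW(h)+\tau\int_Q\rho(x,h(x))\,\varphi\de x+o(\tau).
\]
Indeed, the remainder is at most $|\tau|\|\varphi\|_\infty$ times the integral of
$|\partial_y\rho|$ over $\{|y-h(x)|\le|\tau|\|\varphi\|_\infty\}$. Since $\cW$ is
differentiable and $\tau$ can have either sign,
$\cW'(h)\varphi=\int_QW(Eu_h)\varphi\de x$.

Finally, regard $\Psi:=D\psi(-Dh,1)=D\psi(\nu)$ as a field independent of $y$. An
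integration by parts shows that the derivative of $\int_Q\psi(-Dh,1)\de x$ is
$\int_Q\varphi\Div\Psi\de x$, and $|\Div\Psi|\le C|D^2h|$. By homogeneity
$\nu^TD\Psi=\nu^TD^2\psi(\nu)D\nu=0$, so that $\Div\Psi=\Div_\Gamma\Psi$.
\end{proof}

\begin{lemma}\label{lem-R}
The functional $\cR$ is continuously differentiable on $W^{2,p}$, and
\begin{equation}\label{dR}
\cR'(h)\varphi=\int_QJw\,L_h\varphi\de x,\qquad
L_h\varphi:=-\Div(AD\varphi)+\frac{H}{pJ}\,n\cdot D\varphi.
\end{equation}
Moreover, if $\delta$ is small, then
\begin{equation}\label{coerc}
\|h\|_{2,p}\le C(1+\|H\|_p)\qquad\text{for all }h\in U\cap W^{2,p}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{geom} the map $h\mapsto(J,H)$ is smooth from $W^{2,p}$ to
$C^0\times L^p$, with derivative
$\varphi\mapsto(n\cdot D\varphi,-\Div(AD\varphi))$. The chain rule gives
\eqref{dR}. Lemma \ref{A1}, applied to the matrix $A_0$ associated with $h_0$,
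gives
\[
\|h\|_{2,p}\le C\big(\|H\|_p+\|A-A_0\|_\infty\|h\|_{2,p}+\|h\|_p\big),
\]
and for small $\delta$ the middle term is absorbed by the left-hand side.
\end{proof}

Expanding the divergence in \eqref{dR}, we can also write
\begin{equation}\label{nondiv}
L_h\varphi=-A:D^2\varphi+\beta_h\cdot D\varphi,
\end{equation}
where $\beta_h$, like $H$, is linear in $D^2h$ with coefficients that are smooth
functions of $Dh$.

\begin{theorem}\label{thm-gal}
There are $T_0,M>0$ such that, for large $N$, problem \eqref{gal} has a solution
$h_N\in C^1([0,T_0];X_N)$ with values in $U_M$, along which $\cE$ is
nonincreasing. Up to a subsequence,
\begin{equation}\label{conv}
h_N\to h\ \text{ in }C([0,T_0];C^1),\qquad
h_N\rightharpoonup h\ \text{ in }H^1(0,T_0;L^2),
\end{equation}
where $h(0)=h_0$ and $h(t)\in U_M$ for every $t\in[0,T_0]$.
\end{theorem}

\begin{proof}
By \eqref{fejer}, for large $N$ we have $\|\sigma_Nh_0-h_0\|_{C^1}\le\delta$ and
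$\cE(\sigma_Nh_0)\le\cE(h_0)+1$. The form $\int_Q\varphi^2/J_N\de x$ is positive
definite, so \eqref{gal} is an ordinary differential equation with continuous
right-hand side on the open subset $X_N\cap U$ of $X_N$. Peano's theorem provides
a maximal solution. The choice $\varphi=\partial_th_N$ gives
\[
\frac{\mathrm d}{\mathrm dt}\cE(h_N)=-\int_Q\frac{|\partial_th_N|^2}{J_N}\de x.
\]
Since $\cG\ge0$ and $1\le J_N\le C$, this identity and \eqref{coerc} yield a
constant $M$, independent of $N$, such that on the interval of existence
\begin{equation}\label{bounds}
\|h_N(t)\|_{2,p}\le M,\qquad \int\|\partial_th_N\|_2^2\de t\le M^2.
\end{equation}
By \eqref{ehr}, for every $\eta>0$,
\begin{equation}\label{equi}
\|h_N(t)-h_N(t')\|_{C^1}\le2\eta M+C_\eta M|t-t'|^{1/2}.
\end{equation}
Choose $\eta$ and then $T_0$ so that $2\eta M+C_\eta MT_0^{1/2}\le\delta$. Up to
time $T_0$ the solution stays in
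$\{f\in X_N:\|f-h_0\|_{C^1}\le2\delta\}$, a compact subset of $X_N\cap U$. Hence
it exists on $[0,T_0]$. The remaining assertions follow from \eqref{bounds},
\eqref{equi}, and the Ascoli--Arzel\`a theorem.
\end{proof}

The next result obtains the strong convergence of the curvatures from a single
test function.

\begin{theorem}\label{thm-weak}
Let $Q_0:=Q\times(0,T_0)$. Then $H_N\to H$ in $L^p(Q_0)$, and for a.e.\
$t\in(0,T_0)$
\begin{equation}\label{weak}
\int_Q\frac{\partial_th}{J}\,\varphi\de x+\cE'(h)\varphi=0
\qquad\text{for all }\varphi\in W^{2,p}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{conv} and \eqref{bounds}, $Dh_N\to Dh$ uniformly and
$D^2h_N\rightharpoonup D^2h$ in $L^p(Q_0)$. Consequently
\begin{equation}\label{weakH}
H_N\rightharpoonup H\quad\text{and}\quad\beta_{h_N}\rightharpoonup\beta_h
\qquad\text{in }L^p(Q_0).
\end{equation}
We test \eqref{gal} with $\varphi_N(t):=h_N(t)-\sigma_N(h(t))\in X_N$. The norms
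$\|w_N\|_{p'}$ and $\|\beta_{h_N}\|_p$ are bounded uniformly in $t$ and $N$, so
\eqref{dG}, \eqref{dR}, and \eqref{nondiv} give
\[
\Big|\int_QJ_Nw_N\,A_N:D^2\varphi_N\de x\Big|
\le C_M\big(1+\|\partial_th_N\|_2\big)\|\varphi_N\|_{C^1}.
\]
By \eqref{fejer} and \eqref{conv}, $\|\varphi_N(t)\|_{C^1}$ is uniformly bounded
and tends to zero for each $t$. In view of \eqref{bounds}, the right-hand side
thus tends to zero in $L^1(0,T_0)$. Moreover,
\[
-A_N:D^2\varphi_N=H_N-H+\big(A_N:D^2\sigma_Nh-A:D^2h\big),
\]
and the term in parentheses tends to zero in $L^p(Q_0)$ by \eqref{fejer} and
dominated convergence. Hence $\int_{Q_0}J_Nw_N(H_N-H)\to0$. By \eqref{weakH} we
also have $\int_{Q_0}J_Nw(H_N-H)\to0$. The elementary inequality
$(|a|^{p-2}a-|b|^{p-2}b)(a-b)\ge2^{2-p}|a-b|^p$ now yields
\[
2^{2-p}\int_{Q_0}|H_N-H|^p\de x\de t
\le\int_{Q_0}J_N(w_N-w)(H_N-H)\de x\de t\to0.
\]

In particular $J_Nw_N\to Jw$ strongly in $L^{p'}(Q_0)$. Fix a trigonometric
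polynomial $\varphi$. Then $L_{h_N}\varphi\rightharpoonup L_h\varphi$ in
$L^p(Q_0)$ by \eqref{weakH}, and
$\partial_th_N/J_N\rightharpoonup\partial_th/J$ in $L^2(Q_0)$ by \eqref{conv}.
By Lemma \ref{lem-G}, $\cG'(h_N)\varphi\to\cG'(h)\varphi$ pointwise and boundedly
in $t$. So the left-hand side of \eqref{gal} converges to that of \eqref{weak}
weakly in $L^1(0,T_0)$, and the latter vanishes for a.e.\ $t$. To conclude, let
$\varphi$ range over a countable set of trigonometric polynomials that is dense
in $W^{2,p}$.
\end{proof}

\section{Existence of a regular evolution}\label{sec5}

In this section we show that \eqref{weak} implies \eqref{flow}. Time plays no
role until the proof of Theorem \ref{main}. We start with a linear lemma, proved
by the usual duality argument for very weak solutions.

\begin{lemma}\label{lem-lin}
Let $L\varphi:=-\Div(aD\varphi)+b\cdot D\varphi$, where $a$ is symmetric,
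$a\ge\Lambda^{-1}I$, and $\|a\|_{1,p}+\|b\|_p\le\Lambda$. Suppose that
$\mu\in L^{p'}$ and $f\in L^2$ satisfy
\[
\int_Q\mu\,L\varphi\de x=\int_Qf\varphi\de x\qquad\text{for all }\varphi\in W^{2,p}.
\]
Then $\mu\in H^1$. If $b=0$, then $\mu\in H^2$ and
$\|\mu\|_{2,2}\le C_\Lambda(\|f\|_2+\|\mu\|_2)$.
\end{lemma}

\begin{proof}
By \eqref{mult} there is $\lambda=\lambda_\Lambda>0$ such that the bilinear form
of $L+\lambda$,
\[
\mathcal B(\varphi,\chi):=\int_Q\big(aD\varphi\cdot D\chi
+\chi\,b\cdot D\varphi+\lambda\varphi\chi\big)\de x,
\]
is bounded and coercive on $H^1$. Let $q\in\{2,p\}$, and write
$L\varphi=-a:D^2\varphi+(b-\Div a)\cdot D\varphi$. We apply Lemma \ref{A1} and
absorb the first-order term, by \eqref{mult} if $q=2$ and by \eqref{ehr} if
$q=p$. Together with coercivity this gives, for $\varphi\in W^{2,q}$,
\[
\|\varphi\|_{2,q}\le C_\Lambda\big(\|(L+\lambda)\varphi\|_q+\|\varphi\|_{1,2}\big)
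\le C_\Lambda\|(L+\lambda)\varphi\|_q.
\]
Both $\lambda$ and the constants can be chosen uniformly along the segment from
$-\Delta$ to $L$. By the method of continuity \cite[Theorem 5.2]{GT},
$L+\lambda\colon W^{2,q}\to L^q$ is an isomorphism, as $-\Delta+\lambda$ is.

Since $H^1\subset L^p$, the Lax--Milgram theorem provides $\tilde\mu\in H^1$ with
$\mathcal B(\varphi,\tilde\mu)=\int_Q(f+\lambda\mu)\varphi\de x$ for all
$\varphi\in H^1$. Then $\mu-\tilde\mu\in L^{p'}$ annihilates
$(L+\lambda)W^{2,p}=L^p$, whence $\mu=\tilde\mu\in H^1$. In particular
$f+\lambda\mu\in L^2$. If $b=0$, then $\mathcal B$ is symmetric, and by
uniqueness $\tilde\mu=(L+\lambda)^{-1}(f+\lambda\mu)\in H^2$, with the stated
bound.
\end{proof}

\begin{theorem}\label{thm-reg}
Let $h\in U_M$ and $f\in L^2$ satisfy $\cR'(h)\varphi=\int_Qf\varphi\de x$ for
all $\varphi\in W^{2,p}$. Then $w\in H^2$,
\begin{equation}\label{EL}
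-\Delta_\Gamma w-w\Big(|B|^2-\frac1pH^2\Big)=f
\end{equation}
a.e.\ in $Q$, and
\begin{equation}\label{H2}
\|w\|_{2,2}\le C_M(1+\|f\|_2).
\end{equation}
\end{theorem}

\begin{proof}
We proceed in three steps. Note that multiplication by $J$ or by $1/J$ is bounded
on $H^1$, by \eqref{mult}.

\textbf{Step 1} (Integrability). By \eqref{dR}, Lemma \ref{lem-lin} applies to
$L=L_h$ and $\mu=Jw$. Hence $w\in H^1$. In two dimensions this implies that $w$,
and so $H$, belongs to every $L^q$ with $q<\infty$. Set $r:=2p+2$. Since
$A:D^2h=-H$, Lemma \ref{A1} gives
\begin{equation}\label{W2r}
h\in W^{2,r},\qquad\|h\|_{2,r}\le C_M(1+\|H\|_r).
\end{equation}

\textbf{Step 2} (The equation). Consider the field
$Y:=(Dn)n+Hn=(Dn)n-(\Div n)n$. We have
\[
\Div Y=\tr\big((Dn)^2\big)-(\Div n)^2=|B|^2-H^2.
\]
Indeed, the first equality holds for every smooth field $n$, because the second
derivatives cancel, and it extends to $n\in H^1$ by approximation. By
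\eqref{W2r}, both $Y$ and $\Div Y$ are in $L^2$.

We integrate by parts in \eqref{dR}. Using $ADJ=(Dn)n$ and
$wH=|H|^p=|w|^{p'}$, we find
\[
-f=\Div\Big(AD(Jw)+\frac1p|H|^pn\Big)
=\Div\Big(JADw+wY-\frac1{p'}|w|^{p'}n\Big)
\]
in the sense of distributions. In accordance with \eqref{geom}, let
$\Delta_\Gamma w$ denote the distribution
$\varphi\mapsto-\int_QJ^2ADw\cdot D(\varphi/J)\de x$. Since $|w|^{p'}\in W^{1,1}$
with gradient $p'HDw$, the product rule gives
\begin{align*}
\Div(JADw)&=\Delta_\Gamma w-(Dn)n\cdot Dw,\\
\Div(wY)&=(Dn)n\cdot Dw+Hn\cdot Dw+w(|B|^2-H^2),\\
-\frac1{p'}\Div\big(|w|^{p'}n\big)&=-Hn\cdot Dw+\frac1{p'}wH^2.
\end{align*}
The sum of these three lines is \eqref{EL}, in the sense of distributions.

\textbf{Step 3} (The estimate). By \eqref{W2r} the function
$F:=f+w(|B|^2-H^2/p)$ is in $L^2$, with
$\|F\|_2\le\|f\|_2+C\|D^2h\|_r^{p+1}$. By density we may test \eqref{EL} with any
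$H^1$ function, in particular with $J\varphi$. Thus $-\Div(J^2ADw)=JF$ weakly.
The last part of Lemma \ref{lem-lin} shows that $w\in H^2$, so \eqref{EL} holds
a.e. Combined with \eqref{W2r} and $\|w\|_2\le C\|H\|_r^{p-1}$, it also gives
\[
\|w\|_{2,2}\le C_M\big(1+\|f\|_2+\|H\|_r^{p+1}\big).
\]
Finally, since $\|w\|_{p'}=\|H\|_p^{p-1}\le C_M$, inequality \eqref{GN} yields
\[
\|H\|_r^{p+1}\le\|H\|_p^{\frac p2}\|H\|_\infty^{\frac{p+2}2}
\le C_M\|w\|_\infty^{\frac{p+2}{2(p-1)}}
\le C_M\|w\|_{2,2}^{\frac{p+2}{3p-2}}.
\]
The last exponent is less than $1$ because $p>2$, and \eqref{H2} follows from
Young's inequality.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_0$, $M$, and $h$ be given by Theorem \ref{thm-gal}. Then $h$ is positive,
$h(0)=h_0$, and $h\in L^\infty(0,T_0;W^{2,p})\cap H^1(0,T_0;L^2)$. By
\eqref{weak} and \eqref{dG}, for a.e.\ $t$ Theorem \ref{thm-reg} applies to
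$h(t)$ with
\[
f=-\frac1\varepsilon\Big(\frac{\partial_th}{J}+G_h\Big),\qquad
\|f\|_2\le C_M(1+\|\partial_th\|_2).
\]
For this $f$, \eqref{EL} is exactly \eqref{flow}. The map $t\mapsto w(t)\in H^2$
is measurable, being the a.e.\ limit of $\sigma_Nw(t)$, and \eqref{H2} shows that
$w\in L^2(0,T_0;H^2)$. The right-hand side of \eqref{flow} equals
$\partial_th/J$, so it belongs to $L^2(0,T_0;L^2)$. Hence $h$ is a regular
solution.

By Theorem \ref{thm-weak}, along a further subsequence $H_N(t)\to H(t)$ in $L^p$
for all $t$ outside a null set $Z_0$. Define
\[
g(t):=\liminf_{N\to\infty}\cE(h_N(t)),
\]
which is nonincreasing by Theorem \ref{thm-gal}. For every $t$ we have
$h_N(t)\to h(t)$ in $C^1$ and weakly in $W^{2,p}$. Therefore
$\cG(h_N(t))\to\cG(h(t))$, and $J_N^{1/p}H_N\rightharpoonup J^{1/p}H$ in $L^p$ at
time $t$. Weak lower semicontinuity of the norm gives $\cE(h(t))\le g(t)$. If
$t\notin Z_0$ the convergence is strong, and equality holds. This proves
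\eqref{mono}.
\end{proof}

\section{Appendix}\label{sec6}

We record the standard results used above. The first is the interior $L^q$ theory
for scalar equations \cite[Theorem 9.11 and Lemma 9.16]{GT}, applied to periodic
functions.

\begin{lemma}\label{A1}
Let $a$ be a continuous, periodic, symmetric, positive definite matrix field, and
let $2\le q<\infty$. If $\varphi\in H^2$ and $a:D^2\varphi\in L^q$, then
$\varphi\in W^{2,q}$ and
\[
\|\varphi\|_{2,q}\le C\big(\|a:D^2\varphi\|_q+\|\varphi\|_q\big).
\]
Here $C$ is determined by $q$, $\ell$, the ellipticity bounds, and the modulus of
continuity of $a$.
\end{lemma}

By Morrey's embedding, that modulus is controlled by $\|a\|_{1,p}$.

\begin{lemma}\label{A2}
Let $p>2$ and $\eta>0$. Whenever the right-hand sides are finite,
\begin{align}
\|b\varphi\|_2&\le\|b\|_p\big(\eta\|D\varphi\|_2+C_\eta\|\varphi\|_2\big),
\label{mult}\\
\|\varphi\|_{C^1}&\le\eta\|\varphi\|_{2,p}+C_\eta\|\varphi\|_2,\label{ehr}\\
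\|\varphi\|_\infty&\le C\|\varphi\|_{2,2}^{\theta}\|\varphi\|_{p'}^{1-\theta},
\qquad\theta:=\frac{2}{2+p'}=\frac{2(p-1)}{3p-2}.\label{GN}
\end{align}
\end{lemma}

The first two inequalities follow from H\"older's inequality and Ehrling's lemma,
since the embeddings $H^1\subset L^{2p/(p-2)}$ and $W^{2,p}\subset C^1$ are
compact in two dimensions. The third is a Gagliardo--Nirenberg inequality
\cite{N}. For the last lemma see \cite[Section 6.3]{C} and \cite[Chapter 5]{AF}.

\begin{lemma}\label{A3}
Let $h\in C^1$ be positive. The following hold for functions periodic in $x$.
\begin{itemize}
\item[(i)] \textnormal{(Korn)} If $v\in H^1(\Omega_h;\R^3)$ vanishes on
$\{y=0\}$, then $\|v\|_{H^1(\Omega_h)}\le C_h\|Ev\|_{L^2(\Omega_h)}$.
\item[(ii)] \textnormal{(Extension)} Every function in $H^2(\Omega_h)$ has an
extension in $H^2(Q\times(0,\infty))$.
\item[(iii)] \textnormal{(Trace)} If $v\in H^1(Q\times(0,1))$, then
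$\|v(\cdot,1)\|_4\le C\|v\|_{H^1(Q\times(0,1))}$.
\end{itemize}
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams, J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed.,
Academic Press, 2003.

\bibitem{C} P.~G. Ciarlet, \emph{Mathematical Elasticity, Vol.~I},
North-Holland, 1988.

\bibitem{DD} K. Deckelnick, G. Dziuk, \emph{Error analysis of a finite element
method for the Willmore flow of graphs}, Interfaces Free Bound. \textbf{8}
(2006), 21--46.

\bibitem{DGP} A. Di Carlo, M.~E. Gurtin, P. Podio-Guidugli, \emph{A regularized
equation for anisotropic motion-by-curvature}, SIAM J. Appl. Math. \textbf{52}
(1992), 1111--1119.

\bibitem{DR} M. Droske, M. Rumpf, \emph{A level set formulation for Willmore
flow}, Interfaces Free Bound. \textbf{6} (2004), 361--378.

\bibitem{FFLM2} I. Fonseca, N. Fusco, G. Leoni, M. Morini, \emph{Motion of
elastic thin films by anisotropic surface diffusion with curvature
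regularization}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 425--466.

\bibitem{FFLM3} I. Fonseca, N. Fusco, G. Leoni, M. Morini, \emph{Motion of
three-dimensional elastic films by anisotropic surface diffusion with curvature
regularization}, Anal. PDE \textbf{8} (2015), 373--423. Cited from
arXiv:1405.2014.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GH} C. Grandmont, M. Hillairet, \emph{Existence of global strong
solutions to a beam-fluid interaction system}, Arch. Ration. Mech. Anal.
\textbf{220} (2016), 1283--1333.

\bibitem{L} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{M} W.~W. Mullins, \emph{Theory of thermal grooving}, J. Appl. Phys.
\textbf{28} (1957), 333--339.

\bibitem{N} L. Nirenberg, \emph{On elliptic partial differential equations},
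Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{P} P. Piovano, \emph{Evolution of elastic thin films with curvature
regularization via minimizing movements}, Calc. Var. Partial Differential
Equations \textbf{49} (2014), 337--367.

\bibitem{PS} P. Piovano, F. Sapio, \emph{Evolution of crystalline thin films by
evaporation and condensation in three dimensions}, arXiv:2306.13432 (2023).

\end{thebibliography}

\end{document}
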